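\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fC}{\mathfrak C}
\newcommand{\uX}{\underline{X}}
\newcommand{\iy}{\infty}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pd}{\partial}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sd}{Sd}
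\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Loc}{\mathbf{Loc}}

\begin{document}
\title{De Rham cohomology and flat connections\\ on $C^\iy$-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\uX$ be a compact $C^\iy$-scheme defined in $\R^n$ by smooth equations $f=0$. Completing the de Rham complex along $\uX$ gives groups $H^*_{\rm dR}(\uX)$, which need not be the cohomology of the underlying space. We identify them for every $\uX$: they are computed by bounded Alexander--Spanier cochains modulo those vanishing to infinite order. We prove a matching Riemann--Hilbert correspondence, and the same results for Whitney functions on any compact set. So de Rham cohomology and flat connections are invariant under bi-H\"older equivalences.

We deduce that the usual de Rham theorem and Riemann--Hilbert correspondence hold whenever $f$ is definable in an o-minimal structure, with no \L ojasiewicz inequality, and that for Whitney functions o-minimality is the sharp hypothesis on the structure. We also find a contractible $\uX$ carrying a closed 1-form with a nonzero period.
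\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $f=(f_1,\ldots,f_m):\R^n\to\R^m$ be smooth, with compact zero set $Z$, and let $I\subset C^\iy(\R^n)$ be the ideal generated by the $f_i$. Then $\uX=\Spec(C^\iy(\R^n)/I)$ is a finitely presented affine $C^\iy$-scheme, as in Joyce \cite{Joyc}. Spaces of this kind underlie the derived manifolds of Spivak \cite{Spiv}. They can be very singular, since $Z$ may be any compact subset of $\R^n$.

Joyce's theory provides $\uX$ with a cotangent sheaf, and it is natural to ask next for its de Rham cohomology. Hartshorne's definition for singular varieties \cite{Hart} makes sense here, and gives
\begin{equation}
H^*_{\rm dR}(\uX)=H^*\bigl(\textstyle\varprojlim_N\Om^\bullet(\R^n)/I^N\Om^\bullet(\R^n)\bigr).
\label{e11}
\end{equation}
Following Bhatt \cite{Bhat}, Taroyan \cite{Taro} computes the Hodge-completed derived de Rham cohomology of derived manifolds by such completions. There is also a version for a compact set $K\subset\R^n$ without equations. Its {\it Whitney--de Rham cohomology\/} $H^*_{\rm W}(K)$ is the cohomology of smooth forms modulo those vanishing to all orders on $K$. Meyer \cite{Meye} showed that $H^*_{\rm W}(K)$, made 2-periodic, is the periodic cyclic homology of the algebra of Whitney functions on $K$.

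In both cases there is a comparison map $\kappa$ from \v Cech cohomology. For complex varieties the analogous map is an isomorphism \cite{Hart}, but for smooth functions this fails already for $\{0\}\cup\{1/j:j\geq1\}$, see \cite{Taro}. Brasselet and Pflaum \cite{BrPf} proved that $\kappa$ is an isomorphism for subanalytic $K$, and Chen \cite{Chen} and Prelli \cite{Prel} gave other proofs. Taroyan \cite{Taro} proved it for analytic and subanalytic equations, and for locally smoothly contractible derived manifolds. This leaves open what these groups measure in general.

Here is the answer. For a tuple $\bx=(x_0,\ldots,x_k)$ of points near $Z$, put
\begin{equation*}
r(\bx)=\max_i|f(x_i)|+\max_{i,j}|x_i-x_j|.
\end{equation*}
We will prove:
\begin{itemize}
\item[(a)] For every $\uX$, the groups $H^*_{\rm dR}(\uX)$ are the cohomology of the complex of bounded functions $c(x_0,\ldots,x_k)$, not assumed continuous, modulo those which are $O(r^N)$ for all $N$. For $H^*_{\rm W}(K)$ the same holds with $x_i\in K$ and $r=\max|x_i-x_j|$ (Theorem \ref{t33} and Corollary \ref{c34}).
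\item[(b)] Flat connections on the formal neighbourhood of $\uX$ or $K$ are equivalent to bounded matrix functions $g(x,y)$ with $g(x,y)g(y,z)=g(x,z)+O(r^N)$ for all $N$ (Theorem \ref{t53}).
\item[(c)] If $f$ or $K$ is definable in an o-minimal structure, then $\kappa$ is an isomorphism and flat connections are equivalent to local systems. The same holds for H\"older neighbourhood retracts $K$. An expansion of the real field satisfies the de Rham theorem for all definable compact $K$ if and only if its open core is o-minimal (\S\ref{s4} and \S\ref{s52}).
\item[(d)] In general $\kappa$ need not be injective, and need not have dense image. Also $\dd$ need not have closed range on Whitney forms, contrary to an expectation stated in \cite{Meye} (\S\ref{s6}).
\end{itemize}

The descriptions in (a),(b) involve no derivatives. So a bi-H\"older homeomorphism $K\to K'$ identifies the Whitney--de Rham cohomology, periodic cyclic homology, and flat connections of $K$ and $K'$, although it does not act on their algebras of functions. Part (c) includes the structure $\R_{\rm an,exp}$, and thus equations such as $y(y-e^{-1/x^2})=0$, for which the \L ojasiewicz inequalities of subanalytic geometry are false.

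Section \ref{s2} puts the two kinds of formal neighbourhood in one framework, and \S\ref{s3} proves (a). Section \ref{s4} discusses the de Rham theorem, \S\ref{s5} flat connections, and \S\ref{s6} counterexamples. We do not study products or the Hodge filtration, and we do not give a geometric condition on an individual $\uX$ which is both necessary and sufficient for $\kappa$ to be an isomorphism.

Several of our tools are well known. The map from cochains to forms in \S\ref{s32} is due to Weil and Whitney \cite{Whit}, and the homotopy for it is modelled on Dupont's \cite{Dupo}. Summing errors over repeated subdivisions is the idea of Young integration and the sewing lemma \cite{FePr}. The use of almost idempotent matrices in \S\ref{s51} comes from the theory of almost flat bundles \cite{CGM}. To our knowledge (a)--(d) are new, apart from the cases listed above.

\section{Formal neighbourhoods}
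\label{s2}

\subsection{Gauges}
\label{s21}

Fix a closed ball $D\subset\R^n$, and write $\Om^\bullet$ for the smooth forms on $D$. We write $O(s^\iy)$ for a quantity bounded by $C_Ns^N$ for every $N$.

\begin{dfn}
A {\it gauge\/} is a 1-Lipschitz function $\rho:D\to[0,\iy)$ whose zero set $Z$ is nonempty and lies in the interior of $D$. Note that $\rho\leq\dist(-,Z)$. Let $\Om_\iy^\bullet\subset\Om^\bullet$ be the subcomplex of forms all of whose derivatives, of every order $\geq0$, are $O(\rho^\iy)$. Let $\Om_0^\bullet\subset\Om_\iy^\bullet$ be the forms which vanish near $Z$.

The quotient $\Om^\bullet/\Om_0^\bullet$ is the complex of germs of forms along $Z$, so it computes the \v Cech cohomology $\check H^*(Z;\R)$. Thus we have a {\it comparison map}
\begin{equation*}
\kappa:\check H^*(Z;\R)\longrightarrow H^*_{\rm dR}(\rho):=H^*(\Om^\bullet/\Om_\iy^\bullet).
\end{equation*}
\end{dfn}

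Call a smooth function on $D\setminus Z$ {\it moderate\/} if each of its derivatives is $O(\rho^{-M})$ for some $M$, depending on the derivative.

\begin{lem}
If $g$ is moderate and $g=O(\rho^\iy)$, then its extension by zero over $Z$ is smooth, and lies in $\Om^0_\iy$.
\label{l22}
\end{lem}

\begin{proof}
On a ball of radius $s$ we have the Landau--Kolmogorov inequality
\begin{equation}
s\Vert\nabla g\Vert\leq C\Vert g\Vert+C\Vert g\Vert^{1/2}\bigl(s^2\Vert\nabla^2g\Vert\bigr)^{1/2}
\label{e21}
\end{equation}
for supremum norms. Applying this on the balls $B(x,\rho(x)/2)$ for $x$ near $Z$ shows that the first derivatives of $g$ are $O(\rho^\iy)$. By induction, so are all derivatives. In particular each of them is $O(\dist(-,Z)^2)$, so its extension by zero is differentiable on $Z$ with derivative zero.
\end{proof}

By Whitney's construction \cite[Th.~1.4.10]{Horm} there is a smooth, locally finite partition of unity $\{\chi_p\}$ on $D\setminus Z$, indexed by points $p\in D\setminus Z$, such that each point lies in a bounded number of the supports, and
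\begin{equation}
|y-p|\leq\tfrac13\rho(y)\ \text{ for }y\in\supp\chi_p,\qquad|\pd^\alpha\chi_p|\leq C_\alpha\rho^{-|\alpha|}.
\label{e22}
\end{equation}
We fix such a partition for each gauge.

\subsection{The de Rham complex of a $C^\iy$-scheme}
\label{s22}

If $K$ is compact and $\rho=\dist(-,K)$, Taylor's theorem shows that $\Om_\iy^\bullet$ consists of the forms flat on $K$. So $H^*_{\rm dR}(\rho)=H^*_{\rm W}(K)$.

For $\uX$ as in \S\ref{s1}, we choose $D$ containing $Z$ in its interior, and take $\rho=c|f|$ for small $c>0$. The next result shows that $H^*_{\rm dR}(\rho)$ is then the group $H^*_{\rm dR}(\uX)$ of \eqref{e11}.

\begin{prop}
Let $\fC=C^\iy(D)$ and $I=(f_1,\ldots,f_m)\subset\fC$. Then $\fC\to\varprojlim\fC/I^N$ is surjective, with kernel $\Om^0_\iy$.
\end{prop}

\begin{proof}
If $g\in I^N$ then $\pd^\alpha g=O(\rho^{N-|\alpha|})$ for $|\alpha|\leq N$. Conversely, if $g\in\Om_\iy^0$ then $g/|f|^{2N}\in\Om^0_\iy$ by Lemma \ref{l22}, so $g\in I^N$. Hence $\bigcap_NI^N=\Om^0_\iy$.

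An element of the limit is a formal sum $\sum_Ng_N$ with $g_N\in I^N$. Let $\theta\in C^\iy_c(\R^m)$ equal 1 near 0, and put $\theta_\epsilon=\theta(f/\epsilon)$. For $h\in I^l$ and $k<l$ we have $\Vert h\theta_\epsilon\Vert_{C^k}=O(\epsilon^{l-k})$. For each $M\leq N/2$ write $g_N=\sum_{|\beta|=M}f^\beta h_{N,\beta}$ with $h_{N,\beta}\in I^{N-M}$. Choose $\epsilon_N$ so that $\Vert h_{N,\beta}\theta_{\epsilon_N}\Vert_{C^k}\leq2^{-N}$ whenever $|\beta|\leq N/2$ and $k<N/2$. Then $g=\sum_Ng_N\theta_{\epsilon_N}$ converges in $\fC$, and the sum of the terms with $N\geq2M$ lies in $I^M$. Also $g_N(1-\theta_{\epsilon_N})\in\Om^0_\iy$. So $g$ maps to $\sum_Ng_N$.
\end{proof}

\begin{rem}
As $|f|^2\in I$ acts invertibly on $\Om^0_\iy$, the derived $I$-adic completion of $\Om^0_\iy$ is zero. Thus $\fC/\Om^0_\iy$ is also the derived completion of $\fC$, and nothing is lost in \eqref{e11} by using the classical one.
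\end{rem}

\section{Alexander--Spanier cochains modulo infinite order}
\label{s3}

\subsection{Gauged spaces and H\"older maps}
\label{s31}

\begin{dfn}
A {\it gauged space\/} $(Y,\rho)$ is a compact metric space $(Y,d)$ with a 1-Lipschitz function $\rho:Y\to[0,\iy)$. For $\bx=(x_0,\ldots,x_k)$ in $Y^{k+1}$ write
\begin{equation*}
r(\bx)=\max_i\rho(x_i)+\max_{i,j}d(x_i,x_j).
\end{equation*}
Let $B^k$ be the space of all bounded functions $c:Y^{k+1}\to\R$, with differential
\begin{equation*}
\delta c(x_0,\ldots,x_{k+1})=\textstyle\sum_i(-1)^ic(x_0,\ldots,\hat x_i,\ldots,x_{k+1}).
\end{equation*}
Let $B^\bullet_\iy$ be the subcomplex of $c$ with $c=O(r^\iy)$, and $B^\bullet_0$ the subcomplex of $c$ which vanish whenever $r$ is sufficiently small. Define
\begin{equation*}
H^*_0(Y,\rho)=H^*(B^\bullet/B^\bullet_0),\qquad H^*_\iy(Y,\rho)=H^*(B^\bullet/B^\bullet_\iy),
\end{equation*}
and write $\kappa:H^*_0\to H^*_\iy$ for the natural map.

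A {\it H\"older map\/} $u:(Y,\rho)\to(Y',\rho')$ is a map of sets, not necessarily continuous, with $r'(ux,uy)\leq Cr(x,y)^a$ for some $C,a>0$. Two such maps $u,v$ are {\it close\/} if $d'(uy,vy)\leq C\rho(y)^a$ for some $C,a>0$. A {\it H\"older equivalence\/} is a H\"older map which has a H\"older inverse up to closeness.
\end{dfn}

Pullback by a H\"older map preserves $B^\bullet,B^\bullet_\iy$ and $B^\bullet_0$. If $u,v$ are close then so does the prism operator
\begin{equation*}
c\longmapsto\textstyle\sum_i(-1)^ic(ux_0,\ldots,ux_i,vx_i,\ldots,vx_{k-1}),
\end{equation*}
which is a homotopy between $u^*$ and $v^*$. Hence $H^*_0,H^*_\iy$ and $\kappa$ are functorial for H\"older maps, and invariant under H\"older equivalences.

\begin{ex}
{\bf(a)} The inclusion $(K,0)\to(D,\dist(-,K))$ is a H\"older equivalence. An inverse is given by choosing nearest points in $K$.
\smallskip

\noindent{\bf(b)} If $\rho^N\leq C\rho'$ and $(\rho')^N\leq C\rho$ for some $C,N$, then the identity is a H\"older equivalence $(D,\rho)\to(D,\rho')$.
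\smallskip

\noindent{\bf(c)} A morphism of $C^\iy$-schemes $\uX\to\uX'$ is induced by a smooth map $u:\R^n\to\R^{n'}$, unique modulo $I$, such that the components of $f'\circ u$ lie in $I$. Composing $u$ with the nearest point projection to $D'$ gives a H\"older map, unique up to closeness. So the H\"older equivalence class of $(D,c|f|)$ depends only on $\uX$.
\label{x32}
\end{ex}

\subsection{The comparison theorem}
\label{s32}

Let $\rho$ be a gauge on $D$. For a tuple $\bx$ in $D$, write $[\bx]$ for the affine simplex with these vertices, and also for its image. Then $\rho\leq r(\bx)$ on $[\bx]$. Define
\begin{equation*}
\Int:\Om^\bullet\longrightarrow B^\bullet,\qquad(\Int\om)(\bx)=\textstyle\int_{[\bx]}\om.
\end{equation*}
This is a cochain map by Stokes' theorem. It takes $\Om^\bullet_\iy$ to $B^\bullet_\iy$ and $\Om_0^\bullet$ to $B^\bullet_0$.

\begin{thm}
For any gauge $\rho$, integration induces isomorphisms
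\begin{equation*}
H^*_{\rm dR}(\rho)\cong H^*_\iy(D,\rho),\qquad\check H^*(Z;\R)\cong H^*_0(D,\rho),
\end{equation*}
which identify the two maps $\kappa$.
\label{t33}
\end{thm}

\begin{proof}
Both $\Om^\bullet$ and $B^\bullet$ are resolutions of the constants, by the Poincar\'e lemma and by coning from a point. So by the five lemma it is enough to show that $\Int:\Om^\bullet_*\to B^\bullet_*$ is a quasi-isomorphism for $*=\iy$ and $*=0$. We treat both cases together, in four steps.
\smallskip

\noindent{\bf Step 1: a map from cochains to forms.} For $\bp=(p_0,\ldots,p_k)$ put $w_{\bp}=\chi_{p_0}\dd\chi_{p_1}\wedge\cdots\wedge\dd\chi_{p_k}$, and define
\begin{equation*}
Wc=\textstyle\sum_{\bp}c(\bp)\,w_{\bp}\quad\text{on }D\setminus Z.
\end{equation*}
Since $\sum\chi_p=1$ and $\sum\dd\chi_p=0$, we have $\dd W=W\delta$. If $y\in\supp w_{\bp}$ then $r(\bp)\leq2\rho(y)$ by \eqref{e22}. So by Lemma \ref{l22}, extension by zero gives a cochain map $W:B^\bullet_*\to\Om^\bullet_*$.
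\smallskip

\noindent{\bf Step 2: $W\circ\Int$ is homotopic to the identity.} Let $\om\in\Om^k$ and $\bp=(p_0,\ldots,p_j)$. Pull $\om$ back along
\begin{equation*}
\Delta^{j+1}\times D\longrightarrow D,\qquad(t,y)\longmapsto t_0p_0+\cdots+t_jp_j+t_{j+1}y,
\end{equation*}
and integrate over $\Delta^{j+1}$ to get $K_{\bp}\om\in\Om^{k-j-1}$. For the empty tuple set $K_\emptyset\om=\om$. Stokes' theorem for fibre integrals gives
\begin{equation}
K_{\bp}\dd\om=(-1)^{j+1}\dd K_{\bp}\om+\sum_{i=0}^j(-1)^iK_{\bp\setminus p_i}\om+(-1)^{j+1}\delta_{jk}\int_{[\bp]}\om.
\label{e31}
\end{equation}
On $D\setminus Z$ define
\begin{equation*}
A_j\om=\sum_{p_0,\ldots,p_j}w_{\bp}\wedge K_{\bp}\om,\qquad L_j\om=\sum_{p_1,\ldots,p_j}\dd\chi_{p_1}\wedge\cdots\wedge\dd\chi_{p_j}\wedge K_{(p_1,\ldots,p_j)}\om.
\end{equation*}
Multiply \eqref{e31} by $w_{\bp}$ and sum over $\bp$. The term $i=0$ gives $L_j\om$, and the terms $i>0$ give zero. Hence
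\begin{equation*}
\dd A_j\om+A_j\dd\om=L_j\om+L_{j+1}\om+(-1)^{j+1}\delta_{jk}\,W\Int\om.
\end{equation*}
Here $L_0\om=\om$, and $L_{k+1}\om=0$ for degree reasons. So $A=\sum_j(-1)^jA_j$ satisfies
\begin{equation}
\dd A\om+A\dd\om=\om-W\Int\om.
\label{e32}
\end{equation}
The derivatives of $A\om$ at $y$ involve only those of the $\chi_p$ at $y$, and those of $\om$ within distance $\rho(y)/3$ of $y$. Thus $A$ preserves $\Om^\bullet_*$, by Lemma \ref{l22}.
\smallskip

\noindent{\bf Step 3: small tuples.} Call $\bx$ {\it small\/} if $\diam[\bx]\leq\min_{[\bx]}\rho$. Every tuple lying in $[\bx]$ is then small too. Let $S^\bullet_*$ be defined like $B^\bullet_*$, using only small tuples. The restriction $R:B^\bullet_*\to S^\bullet_*$ is surjective, as we may extend by zero. We claim its kernel is acyclic, so that $R$ is a quasi-isomorphism.

We regard cochains as linear functions on finite formal sums of tuples. Let $\Sd$ be barycentric subdivision, and $T$ the usual homotopy with $\pd T+T\pd=1-\Sd$. Both take a tuple $\by$ to a bounded number of tuples in $[\by]$. If $\bx\in D^{k+1}$, then $\Sd^m\bx$ has $((k+1)!)^m$ terms $\by$, each with $\diam[\by]\leq(\frac k{k+1})^mr(\bx)$.

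Let $c\in\ker R$. If a term $\by$ is small, then $c$ vanishes on all tuples in $[\by]$. If not, all tuples in $[\by]$ have $r\leq3\diam[\by]$. So for $c$ of the appropriate degree, both $|c(\Sd^m\bx)|$ and $|c(T\Sd^m\bx)|$ are at most
\begin{equation*}
C_N\bigl((k+1)!\,(\tfrac k{k+1})^N\bigr)^mr(\bx)^N.
\end{equation*}
For large $N$ this decays geometrically in $m$. Therefore $Gc=\sum_{m\geq0}c\circ T\circ\Sd^m$ converges, is $O(r^\iy)$, and vanishes on small tuples. If $c$ vanishes for $r\leq\epsilon$ then $Gc$ vanishes for $r\leq\epsilon/2$. The sum telescopes to give $\delta Gc+G\delta c=c$, which proves the claim.
\smallskip

\noindent{\bf Step 4: $R\circ\Int\circ W$ is homotopic to $R$.} Let $\bx$ be small. If $r(\bx)=0$ then every cochain in $B^\bullet_*$ vanishes on $\bx$ and on its faces, so we may ignore $\bx$. Otherwise $[\bx]\subset D\setminus Z$, and $(\Int Wc)(\bx)=c(\Sigma\bx)$, where $\Sigma\bx$ is the finite sum
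\begin{equation*}
\Sigma\bx=\textstyle\sum_{\bp}\bigl(\int_{[\bx]}w_{\bp}\bigr)\,\bp.
\end{equation*}
As $\dd W=W\delta$ on $D\setminus Z$ for arbitrary cochains, $\Sigma$ commutes with $\pd$. In degree 0 its coefficients sum to 1. By \eqref{e22} and smallness, the $\ell^1$-norm of $\Sigma\bx$ is bounded in each degree, and its vertices lie within $2r(\bx)$ of $x_0$.

Define $Q\bx=x_0*(\Sigma\bx-\bx-Q\pd\bx)$ by induction on degree, where $x_0*$ inserts $x_0$ as first vertex. Then $\pd Q+Q\pd=\Sigma-1$. By induction $Q\bx$ also has bounded $\ell^1$-norm, and vertices within $C_kr(\bx)$ of $x_0$. So $c\mapsto c\circ Q$ maps $B^\bullet_*$ to $S^{\bullet-1}_*$, and is the homotopy we want.
\smallskip

By Steps 3 and 4, $\Int\circ W$ induces the identity on $H^*(B^\bullet_*)$. By Step 2, $W\circ\Int$ induces the identity on $H^*(\Om^\bullet_*)$. This completes the proof.
\end{proof}

Combining the theorem with Example \ref{x32} gives:

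\begin{cor}
{\bf(a)} $H^*_{\rm dR}(\uX)$ is functorial in $\uX$, and depends only on the H\"older equivalence class of $(D,c|f|)$.
\smallskip

\noindent{\bf(b)} $H^*_{\rm W}(K)\cong H^*_\iy(K,0)$ for all compact $K\subset\R^n$. Thus $H^*_{\rm W}$ is functorial for H\"older continuous maps, and invariant under bi-H\"older homeomorphisms.
\label{c34}
\end{cor}

\section{The de Rham theorem}
\label{s4}

\subsection{Definable $C^\iy$-schemes}
\label{s41}

Fix an o-minimal expansion of the real field. Besides cell decomposition \cite{Drie}, we need three facts.
\begin{itemize}
\item[(i)] A continuous definable function on a compact definable set becomes affine on each simplex of a suitable definable triangulation \cite[Th.~4.5]{Cost}.
\item[(ii)] Let $\sigma$ be a continuous definable map from a simplex to $\R^n$, and $\om$ a smooth form. Then $\int\sigma^*\dd\om=\int_\pd\sigma^*\om$, where each integral is taken over a dense open set on which the map is $C^1$ (Huber \cite[\S6]{Hube}). By subdivision this also holds for prisms.
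\item[(iii)] In a definable family of continuous maps from a fixed compact $k$-dimensional polytope to $D$, the $k$-volumes, counted with multiplicity, are uniformly bounded.
\end{itemize}
To see (iii), compose with a coordinate projection to $\R^k$. The number of isolated points in a fibre is uniformly bounded by o-minimality, so the area formula bounds the integral of the absolute Jacobian.

Let $\rho$ be a definable gauge. Triangulate it by (i), and let $U=\{\rho\leq\epsilon\}$, where $\epsilon>0$ is less than all nonzero values of $\rho$ at vertices. In barycentric coordinates a point of $U$ is $(1-\lambda)a+\lambda b$ with $\lambda<1$, where $a$ is a convex combination of vertices in $Z$, and $b$ of the other vertices. Replacing $\lambda$ by $t\lambda$ gives a continuous definable map
\begin{equation}
\Theta:[0,1]\times U\longrightarrow U,\qquad\Theta(1,y)=y,\qquad\rho(\Theta(t,y))=t\rho(y).
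\label{e41}
\end{equation}
This map need not be H\"older, and we cannot pull back smooth forms by it. But we can use it to construct cochains, since these need no regularity.

\begin{thm}
If $\rho$ is definable then $\kappa:\check H^*(Z;\R)\to H^*_{\rm dR}(\rho)$ is an isomorphism. In particular $H^*_{\rm dR}(\uX)\cong H^*(Z;\R)$ if $f\vert_D$ is definable, and $H^*_{\rm W}(K)\cong H^*(K;\R)$ if $K$ is definable.
\label{t41}
\end{thm}

\begin{proof}
We must show that $\Om^\bullet_\iy/\Om^\bullet_0$ is acyclic. Let $\om\in\Om^k_\iy$ with $\dd\om\in\Om_0^{k+1}$, and decrease $\epsilon$ so that $\dd\om=0$ on $U$. For any tuple $\bx=(x_0,\ldots,x_l)$ with $r(\bx)\leq\epsilon$, define
\begin{equation*}
\sigma_{\bx}:[0,1]\times\Delta^l\longrightarrow U,\qquad\sigma_{\bx}(t,s)=\Theta(t,s_0x_0+\cdots+s_lx_l).
\end{equation*}
These maps form a definable family, and $\rho\leq r(\bx)$ on the image of $\sigma_{\bx}$. The face $t=0$ maps into $Z$, where $\om$ vanishes.

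If $k=0$, applying (ii) to the paths $\sigma_{(y)}$ shows that $\om=0$ on $U$. Suppose $k>0$. For $\bx\in D^k$ set $u(\bx)=\int\sigma_{\bx}^*\om$ if $r(\bx)\leq\epsilon$, and $u(\bx)=0$ otherwise. By (iii),
\begin{equation*}
|u(\bx)|\leq C\sup\{|\om(y)|:\rho(y)\leq r(\bx)\},
\end{equation*}
so $u\in B_\iy^{k-1}$. For $\bx\in D^{k+1}$ with $r(\bx)\leq\epsilon$, (ii) gives
\begin{equation*}
0=\textstyle\int\sigma_{\bx}^*\dd\om=(\Int\om)(\bx)-\delta u(\bx).
\end{equation*}
Thus $\Int\om-\delta u\in B^k_0$. Now \eqref{e32} yields
\begin{equation*}
\om-\dd(Wu+A\om)=W(\Int\om-\delta u)+A\dd\om\in\Om^k_0,
\end{equation*}
and $Wu+A\om\in\Om^{k-1}_\iy$, as required.
\end{proof}

There is a local version, which needs no compactness. If $\uX$ is a closed $C^\iy$-subscheme of a manifold, locally defined by finitely many equations $f=0$, write $\hat\Om^\bullet_{\uX}$ for the sheaf of forms modulo those whose derivatives are all locally $O(|f|^\iy)$.

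\begin{cor}
Suppose that near each point of $\uX$ there are a chart and equations for $\uX$ which are definable in some o-minimal structure. Then $\hat\Om^\bullet_{\uX}$ is a resolution of the constant sheaf $\R$ on the underlying space $X$, and its global sections compute $H^*(X;\R)$.
\end{cor}

\begin{proof}
Let $D$ be a small coordinate ball about $z\in X$, and apply Theorem \ref{t41} to the gauges $c(|f|+\dist(-,B(z,s)))$ for small $s>0$. As $s\to0$, the direct limit of $\Om^\bullet/\Om^\bullet_\iy$ is the stalk of $\hat\Om^\bullet_{\uX}$ at $z$. The direct limit of $\Om^\bullet/\Om^\bullet_0$ is the complex of germs of forms at $z$, which resolves $\R$. The last part holds as the sheaves $\hat\Om^k_{\uX}$ are fine.
\end{proof}

\subsection{A converse, and H\"older retracts}
\label{s42}

The {\it open core\/} of an expansion $\mathcal R$ of the real field is the structure generated by its definable open sets. Miller and Speissegger \cite{MiSp} prove that it is o-minimal if every definable open subset of $\R$ has finitely many components.

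\begin{thm}
The map $\kappa:\check H^*(K;\R)\to H^*_{\rm W}(K)$ is an isomorphism for all compact sets $K$ definable in $\mathcal R$ if and only if the open core of $\mathcal R$ is o-minimal.
\end{thm}

\begin{proof}
Definable compact sets are definable in the open core, so `if' follows from Theorem \ref{t41}. If the open core is not o-minimal, there is a definable open $V\subset\R$ with infinitely many components. Applying a semialgebraic homeomorphism, we may suppose $V\subset(-1,1)$. Let $K=[-1,1]\setminus V$. Then $\check H^0(K;\R)$ has countably infinite dimension. But $H^0_{\rm W}(K)$ is a closed subspace of the Fr\'echet space of Whitney functions, so its dimension is finite or uncountable, by Baire's theorem.
\end{proof}

Many sets which are far from tame also satisfy the de Rham theorem. Call a compact $K\subset\R^n$ a {\it H\"older neighbourhood retract\/} if some neighbourhood of $K$ has a H\"older continuous retraction to $K$. Any set bi-H\"older homeomorphic to a compact polyhedron is one, since H\"older maps to Euclidean space extend.

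\begin{cor}
If $K$ is a H\"older neighbourhood retract then $\kappa:\check H^*(K;\R)\to H^*_{\rm W}(K)$ is an isomorphism. The same holds for $H^*_{\rm dR}(\uX)$ if $f^{-1}(0)=K$ and $|f|\geq c\dist(-,K)^N$ near $K$ for some $c,N>0$.
\label{c44}
\end{cor}

\begin{proof}
Let $L$ be a finite union of closed cubes which contains $K$ and lies in the domain of the retraction. Then $(K,0)$ is a retract of $(L,0)$ by H\"older maps. As $L$ is semialgebraic, $\kappa$ is an isomorphism for $(L,0)$ by Theorems \ref{t33} and \ref{t41}, and a retract of an isomorphism is an isomorphism. The second part follows from Example \ref{x32}(a),(b).
\end{proof}

\section{Flat connections}
\label{s5}

\subsection{A Riemann--Hilbert correspondence for any gauge}
\label{s51}

\begin{dfn}
Let $\rho$ be a gauge. An object of the category $\Conn(\rho)$ is a smooth vector bundle $E$ on a neighbourhood of $Z$, with a connection $\nabla$ whose curvature is $O(\rho^\iy)$ near $Z$. A morphism is a smooth bundle map $\phi$ defined near $Z$ with $\nabla\phi=O(\rho^\iy)$, taken modulo those with $\phi=O(\rho^\iy)$.

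By Lemma \ref{l22} these estimates extend to all derivatives. So the objects are flat connections on the formal neighbourhood of $Z$ defined by $\rho$.
\end{dfn}

\begin{dfn}
Let $(Y,\rho)$ be a gauged space. An object of $\Loc_\iy(Y,\rho)$ consists of Euclidean spaces $V_y$ of bounded dimension, given for $\rho(y)$ small, and uniformly bounded linear maps $g(x,y):V_y\to V_x$, given for $r(x,y)$ small, with $g(y,y)=1$ and
\begin{equation*}
g(x,y)g(y,z)-g(x,z)=O(r(x,y,z)^\iy).
\end{equation*}
A morphism is a uniformly bounded family of linear maps $h(y):V_y\to V'_y$, given for $\rho(y)$ small, with
\begin{equation}
g'(x,y)h(y)-h(x)g(x,y)=O(r(x,y)^\iy),
\label{e51}
\end{equation}
taken modulo those with $h=O(\rho^\iy)$. No continuity is assumed.

Define $\Loc_0(Y,\rho)$ in the same way, but require each error term to be zero when $r$ or $\rho$ is small enough. There is an obvious functor $\Loc_0\to\Loc_\iy$.
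\end{dfn}

H\"older maps act on both categories by pullback. Close maps $u,v$ give isomorphic functors, by $h(y)=g(uy,vy)$. Using the $g(x,y)$ as constant transition functions between small balls shows that $\Loc_0(D,\rho)$ is equivalent to the category of germs of flat bundles along $Z$, that is, of local systems on $Z$.

Given $(E,\nabla)$ in $\Conn(\rho)$, choose a metric on $E$, and let $P(x,y):E_y\to E_x$ be parallel transport along the line segment. The holonomy around a triangle differs from 1 by at most a constant times the supremum of the curvature on it. So we have a functor $\Pi:\Conn(\rho)\to\Loc_\iy(D,\rho)$ taking $(E,\nabla)$ to $(E_y,P)$.

\begin{thm}
For any gauge $\rho$, the functor $\Pi$ is an equivalence of categories. Thus $\Conn(\rho)$ depends only on the H\"older equivalence class of $(D,\rho)$.
\label{t53}
\end{thm}

\begin{proof}
It is faithful by definition. To show it is full, let $h:\Pi E\to\Pi E'$ be a morphism. Put $\phi=h$ on $Z$, and for $y\notin Z$ near $Z$ put
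\begin{equation*}
\phi(y)=\textstyle\sum_p\chi_p(y)P'(y,p)h(p)P(p,y).
\end{equation*}
Then $\phi$ is moderate off $Z$, and $\phi-h=O(\rho^\iy)$. So $\phi$ also satisfies \eqref{e51}, that is,
\begin{equation}
P'(x,y)\phi(y)P(y,x)-\phi(x)=O(r(x,y)^\iy).
\label{e52}
\end{equation}
For $x\notin Z$, the derivative of the left hand side at $y=x$ is $\nabla\phi(x)$. Applying \eqref{e21} on $B(x,\rho(x)/2)$ gives $\nabla\phi=O(\rho^\iy)$ off $Z$. By Lemma \ref{l22}, $\nabla\phi$ extends by zero to a smooth form $\eta$. For $x\in Z$, \eqref{e52} shows that $\phi$ is differentiable at $x$ with $\nabla\phi(x)=0$. Hence $\phi$ is differentiable everywhere with $\nabla\phi=\eta$, and this equation shows by induction that $\phi$ is smooth. So $h=\Pi\phi$.

Now let $(V_y,g)$ be an object of $\Loc_\iy(D,\rho)$. We will construct a bundle with connection at each scale, and then glue these together. Take $j\geq j_0$ with $j_0$ large, and write $t=2^{-j}$ and $U_j=\{\rho<t\}$. We write $\approx$ for equality up to an error $O(t^\iy)$, with constants independent of $j$ and $j_0$. For smooth quantities whose derivatives are bounded by powers of $t^{-1}$ on balls of radius comparable to $t$, such an equality extends to all derivatives by \eqref{e21}.

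Choose a finite set $\Lambda_j\subset D$ and smooth functions $\theta_p$ for $p\in\Lambda_j$, with supports of bounded overlap, such that $\supp\theta_p\subset B(p,t)$, $\pd^\alpha\theta_p=O(t^{-|\alpha|})$, $\rho(p)\leq3t$, and $\sum_p\theta_p^2=1$ on $U_{j-1}$. Put $\mathbf V_j=\bigoplus_{p\in\Lambda_j}V_p$. For $x\in U_{j-1}$ define $a_j(x):V_x\to\mathbf V_j$ and $b_j(x):\mathbf V_j\to V_x$ by
\begin{equation*}
a_j(x)v=\bigl(\theta_p(x)g(p,x)v\bigr)_p,\qquad b_j(x)(v_p)=\textstyle\sum_p\theta_p(x)g(x,p)v_p.
\end{equation*}
These are bounded, and $b_ja_j\approx1$. For $|i-j|\leq1$ the matrix
\begin{equation*}
m_{ij}(x)=\bigl(\theta_p(x)\theta_q(x)g(p,q)\bigr)_{p\in\Lambda_i,\,q\in\Lambda_j}
\end{equation*}
is smooth in $x$, with $k^{\rm th}$ derivatives $O(t^{-k})$, and $m_{ij}\approx a_ib_j$. So $m_{jj}^2\approx m_{jj}$. As $j_0$ is large, the spectral projection $e_j$ of $m_{jj}$ for the disc $|\lambda-1|<\frac12$ is a smooth idempotent with the same derivative bounds, and $e_j\approx m_{jj}$. Let $E_j$ be its image, with connection $\nabla_j=e_j\circ\dd$. Then $b_j(x):E_j\vert_x\to V_x$ is an isomorphism, with inverse $\approx a_j(x)$.

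For fixed $y\in U_j$, we get a smooth frame for $E_j$ on $B(y,t)$ by setting
\begin{equation*}
s^j_y(x)=e_j(x)\bigl(\theta_p(x)g(p,y)\bigr)_p\approx\bigl(\theta_p(x)g(p,y)\bigr)_p\approx a_j(x)g(x,y).
\end{equation*}
Since $\sum_q\theta_q\dd\theta_q=0$, we have
\begin{equation*}
\nabla_js^j_y\approx\textstyle\bigl(\theta_p\sum_q\theta_q\dd\theta_q\,g(p,q)g(q,y)\bigr)_p\approx0.
\end{equation*}
So the curvature of $\nabla_j$ is $\approx0$ on $U_j$, and its parallel transport from $y$ to $x\in B(y,t)$ is $\approx a_j(x)g(x,y)b_j(y)$.

The map $\psi_j=e_{j+1}m_{j+1,j}:E_j\to E_{j+1}$ satisfies $\psi_js^j_y\approx s_y^{j+1}$. So on $U_{j+1}$ it is an isomorphism, with $\nabla\psi_j\approx0$ together with all derivatives, and $\psi_j^{\pm1}$ have $k^{\rm th}$ derivatives $O(t^{-k})$. Put $E=E_{j_0}$, and on $U_j$ define $\Psi_j=\psi_{j-1}\cdots\psi_{j_0}:E\to E_j$. By the Leibniz rule, the $k^{\rm th}$ derivatives of $\Psi_j^{\pm1}$ are $O(j^kC^jt^{-k})$, which is bounded by a power of $t^{-1}$. Hence the connections $\nabla'_j=\Psi_j^{-1}\nabla_j\Psi_j$ on $E\vert_{U_j}$ have curvature $\approx0$, and $\nabla'_{j+1}-\nabla'_j\approx0$ on $U_{j+1}$ with all derivatives.

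Choose smooth $\zeta_j$ supported in $U_{j+1}$, equal to 1 on $U_{j+2}$, with $\pd^\alpha\zeta_j=O(t^{-|\alpha|})$. Then
\begin{equation*}
\nabla=\nabla'_{j_0}+\textstyle\sum_{j\geq j_0}\zeta_j(\nabla'_{j+1}-\nabla'_j)
\end{equation*}
converges in $C^\iy$, and $\nabla\approx\nabla'_j$ on $U_{j+1}$ with all derivatives. So the curvature of $\nabla$ is $O(\rho^\iy)$, and $(E,\nabla)$ lies in $\Conn(\rho)$.

Finally, the maps $h_j=b_j\Psi_j:E_x\to V_x$ satisfy $h_{j+1}\approx h_j$ on $U_{j+1}$. For $x\notin Z$ set $h(x)=h_j(x)$, where $j$ is largest with $x\in U_j$, and for $x\in Z$ set $h(x)=\lim_jh_j(x)$. Then $h\approx h_j$ on $U_j$. As $j_0$ is large, $h$ is uniformly near $b_{j_0}$, so $h$ and $h^{-1}$ are bounded. If $t/4\leq r(x,y)<t/2$, the segment from $y$ to $x$ lies in $U_{j+1}\cap B(y,t)$, and our formula for parallel transport gives $h(x)P(x,y)\approx g(x,y)h(y)$. Thus $h$ is an isomorphism $\Pi(E,\nabla)\to(V_y,g)$.
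\end{proof}

\subsection{When flat connections are local systems}
\label{s52}

We need a nonabelian version of \S\ref{s41}(ii). Parallel transport is defined along continuous paths of finite length, and is continuous under uniform convergence of paths of bounded length \cite[Ch.~3]{FrVi}.

\begin{lem}
Let $\nabla$ be a smooth connection with curvature $F$, defined near a compact set $U\subset D$. Let $\sigma:[0,1]^2\to U$ range over a definable family of continuous maps. Then the holonomy around the boundary of $\sigma$ differs from $1$ by at most $C\sup_{{\rm Im}\,\sigma}|F|$, with $C$ independent of $\sigma$.
\label{l54}
\end{lem}

\begin{proof}
By cell decomposition with parameters, the square is the union of the closures of a bounded number of open cells $\{a<s<b,\ \xi_1(s)<t<\xi_2(s)\}$ on which $\sigma$ is $C^2$. Here the $\xi_i$ are $C^2$, and extend continuously to $[a,b]$. Exhaust each cell by a definable family of compact regions of the same shape.

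By \S\ref{s41}(iii), the images under $\sigma$ of these regions have uniformly bounded area, and the images of their boundaries and vertical segments have uniformly bounded length. So the usual formula for the variation of parallel transport gives the required estimate for the boundary of each region. Passing to the limit gives it for the boundary of each cell. The boundary of the square is a product of a bounded number of conjugates of these loops, by paths whose images have bounded length.
\end{proof}

\begin{thm}
Suppose $\rho$ is definable in an o-minimal structure, or is as in Corollary\/ {\rm\ref{c44}}. Then $\Conn(\rho)$ is equivalent to the category of local systems of finite-dimensional real vector spaces on $Z$.
\end{thm}

\begin{proof}
We show that the functor from germs of flat bundles along $Z$ to $\Conn(\rho)$ is an equivalence. It is faithful, since a parallel map vanishing on $Z$ vanishes near $Z$.

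Let $\rho$ be definable, let $\Theta$ be as in \eqref{e41} with $\epsilon$ small, and put $\pi=\Theta(0,-)$. Suppose $\phi$ is a map of flat bundles with $\nabla\phi=O(\rho^\iy)$. Define $\phi_0(y)$ by transporting $\phi(\pi y)$ along $\Theta(-,y)$. Since $\phi$ is parallel along definable paths in $Z$, and transport in a flat bundle is homotopy invariant, $\phi_0$ is parallel. The paths $\Theta(-,y)$ have bounded length, so $\phi-\phi_0=O(\rho^\iy)$. Thus the functor is full.

Now let $(E,\nabla)$ lie in $\Conn(\rho)$. For $r(x,y)\leq\epsilon$, define $g_0(x,y)$ to be transport from $y$ to $\pi y$ along $\Theta$, then along the image under $\pi$ of the segment from $y$ to $x$, and then back to $x$ along $\Theta$. The curvature vanishes on $Z$, so applying Lemma \ref{l54} to the image of a triangle under $\pi$ gives $g_0(x,y)g_0(y,z)=g_0(x,z)$. Applying it to the squares $\sigma_{(x,y)}$ from the proof of Theorem \ref{t41} gives $g_0-P=O(r^\iy)$. Thus $g_0$ defines a flat bundle near $Z$ whose image under $\Pi$ is isomorphic to $\Pi(E,\nabla)$. By Theorem \ref{t53} it is isomorphic to $(E,\nabla)$.

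In other words, $\Loc_0\to\Loc_\iy$ is an equivalence for definable gauges. This property passes to retracts by H\"older maps, so the remaining case follows as in Corollary \ref{c44}.
\end{proof}

\section{Counterexamples}
\label{s6}

The proof of Theorem \ref{t41} used a deformation of bounded volume. Our first example shows that a continuous deformation is not enough.

\begin{ex}
Work in $\C^2\times\R$ with coordinates $(z_1,z_2,t)$, and write $z_j$ for $z_1$ or $z_2$ according to the parity of $j$. For $j\geq1$ let
\begin{equation*}
T_j=\bigl\{z_j=(1-s)w,\ z_{j+1}=sw^2,\ t=j+s\ :\ |w|=1,\ s\in[0,1]\bigr\}.
\end{equation*}
This is the mapping cylinder of a double cover of circles. Put $T=\bigcup_jT_j$, and let $\gamma$ be the circle $T\cap\{t=1\}$.

Choose a smooth $\lambda(s)$ equal to 0 for $s\leq\frac13$ and 1 for $s\geq\frac23$. Near $T_j$ define
\begin{equation*}
\alpha=2^{-j}\dd\bigl(\arg z_j+\tfrac12\lambda(t-j)\arg(z_{j+1}/z_j^2)\bigr),
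\end{equation*}
using the principal value for the second argument. This is $2^{-j}\dd\arg z_j$ for $t-j\leq\frac13$, and $2^{-j-1}\dd\arg z_{j+1}$ for $t-j\geq\frac23$. So for some $\epsilon>0$ we get a closed 1-form $\alpha$ on the $3\epsilon$-neighbourhood of $T$, with all derivatives $O(2^{-t})$ and $\int_\gamma\alpha=\pi$. Let $\zeta$ be a smooth function with bounded derivatives, equal to 1 within distance $\epsilon$ of $T$ and supported within distance $2\epsilon$.

Let $\Phi(z,t)=(z/t,1/t)$, a diffeomorphism of $\{t>0\}$, and put
\begin{equation*}
K=\Phi(T)\cup\{0\}\subset\R^5,\qquad\om=\Phi_*(\zeta\alpha).
\end{equation*}
Each derivative of $\om$ at $\Phi(z,t)$ is $O(t^M2^{-t})$ for some $M$, so $\om$ extends by zero to a smooth form on $\R^5$, flat at 0. Also $\dd\om=0$ near $K\setminus\{0\}$. Thus $\om$ is a closed Whitney form on $K$, with period $\pi$ on the smooth circle $\Phi(\gamma)$. So it is not a limit of exact Whitney forms.

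But $K$ is contractible: it is the one-point compactification of $T$, and sliding upwards along the mapping cylinders contracts it to 0. Hence $\check H^1(K;\R)=0$, and $\kappa$ does not have dense image.

The same happens for a $C^\iy$-scheme. Let $f_0\geq0$ be smooth with zero set $K$. Let $\zeta_1\geq0$ be smooth with bounded derivatives, equal to 1 on $\supp\dd\zeta$, zero near $T$, and supported within distance $3\epsilon$ of $T$. Then $f=f_0+\Phi_*(e^{-\sqrt t}\zeta_1)$ is smooth with zero set $K$, and $\dd\om=O(f^\iy)$. So $\om$ defines a class in $H^1_{\rm dR}(\uX)$ with nonzero period, although $\uX$ is contractible.
\label{x61}
\end{ex}

\begin{ex}
In Example \ref{x61}, let $\Delta=\Phi(\{|z_1|\leq1,\ z_2=0,\ t=1\})$, so that $\Delta\cap K=\pd\Delta=\Phi(\gamma)$, and put $K'=K\cup\Delta$. Let $\vartheta$ be smooth, equal to 1 near $\Delta$ and 0 near the origin. Then $\beta=\vartheta\,\dd\om$ is closed near $K'$ and zero near $K$, and $\int_\Delta\beta=\pi$. So $\beta$ represents a nonzero class in $\check H^2(K',K;\R)$, and this group is $\check H^2(K';\R)$ as $K$ is contractible. But $\beta-\dd\om$ is flat on $K'$. Hence $\kappa:\check H^2(K';\R)\to H^2_{\rm W}(K')$ is not injective.
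\end{ex}

\begin{ex}
For $j\geq1$ let $V_j\subset\R^2$ be a connected open set made of two squares of side $4^{-j}$, joined by a strip of width $w_j=\exp(-2^j)$. Place the $V_j$, with disjoint closures, inside a closed square $Q$, and let $K=Q\setminus\bigcup_jV_j$. Let $\beta_j^\pm$ be rescaled copies of a fixed 2-form of integral 1, compactly supported in the two squares of $V_j$. Then
\begin{equation*}
\eta=\textstyle\sum_jw_j^{1/2}(\beta_j^+-\beta_j^-)
\end{equation*}
converges in $C^\iy$ and is flat on $K$. Let $\om$ and $\om_m$ be the primitives given by the Poincar\'e lemma for $\eta$ and its partial sums $\eta_m$, so that $\om_m\to\om$ in $C^\iy$.

Each $\eta_m$ also has a primitive with compact support in $\bigcup_jV_j$, and this differs from $\om_m$ by an exact form. So $\om_m$ is exact as a Whitney form on $K$. Suppose $\om$ were exact too. Then $\eta=\dd\xi$ for some $\xi$ flat on $K$. Cutting $V_j$ across its strip and applying Stokes' theorem to one half gives $w_j^{1/2}\leq w_j\sup_Q|\xi|$, which is false for large $j$. Thus $\dd$ does not have closed range on Whitney functions on $K$.
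\end{ex}

\end{document}
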